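\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hm}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Sc}{\mathfrak S}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Eigenvalue clusters for singular potentials]{Eigenvalue clusters of Schr\"odinger operators with singular potentials on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the distribution of eigenvalues in the high clusters of $-\Delta+\mu$ on the sphere $S^d$, where $\mu$ is the sum of an integrable function and a measure on a set of $\sigma$-finite $(d-1)$-dimensional measure. For smooth potentials, Weinstein proved that the limit is the distribution of the averages of the potential over great circles. We prove that this law extends to $\mu$ if and only if the even part of $\mu$ has no rectifiable component of codimension one. When such a component is present and almost no reflected ray closes up, we identify the limit as the density of states of an operator on the graph of reflected great circles. For a $\delta$-interaction on a convex hypersurface, this is a Jacobi matrix over the billiard map. The case of the equator of $S^2$ recovers a formula of Pushnitski--Wigman. The proofs combine Schatten norm bounds for spherical harmonics with a local kernel estimate that needs only $C^1$ hypersurfaces. An example shows that the limit may fail to exist if reflected rays close up. As an application, the clusters detect pure unrectifiability.
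\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$ and let $S^d\subset\mathbb R^{d+1}$ be the unit sphere. The eigenvalues of $-\Delta$ are $E_k=k(k+d-1)$, and the eigenspace $\Y_k$ has dimension $n_k\approx k^{d-1}$. Let $\mu$ be a real potential, and let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $-\Delta+\mu$. With $M_k=n_0+\dots+n_{k-1}$, the $k$-th cluster is described by the probability measure
\[
\N_k=\frac1{n_k}\sum_{M_k<j\le M_k+n_k}\delta_{\lambda_j-E_k}.
\]

For a smooth potential $V$, Weinstein \cite{We} proved that $\N_k$ converges weakly to the distribution of the mean value of $V$ over a random great circle. See also Widom \cite{Wi}, Guillemin \cite{Gu} and Colin de Verdi\`ere \cite{CdV}. For singular potentials, the Weyl law has been studied by Huang--Sogge \cite{HS} and Frank--Sabin \cite{FS2}, but it does not resolve the inside of a cluster. Rudnick--Wigman \cite{RW} found the cluster distribution of the Robin Laplacian on the two-dimensional hemisphere. Pushnitski--Wigman \cite{PW} treated variable Robin coefficients and compared the answer with a formal application of Weinstein's formula. Their problem amounts to a $\delta$-interaction on the equator of $S^2$, which is fixed by a reflection of the sphere. Recently, Verdasco \cite{Ve} observed a reflection phenomenon in the quantum limits of a rank one perturbation along a great circle. To our knowledge, it has been open which singular potentials obey Weinstein's law, and what replaces it for a $\delta$-interaction on a general hypersurface. We answer these questions for the class of potentials described below.

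\medskip
\noindent\textbf{Notations.} We write $X\ls Y$ if $X\le CY$ with $C$ independent of $k$, and $X\approx Y$ if $X\ls Y\ls X$. We denote by $\Hm$ the $(d-1)$-dimensional Hausdorff measure, and by $\|\mu\|$ the total variation of $\mu$. The unit sphere $S_x$ of $T_xS^d$ carries its uniform probability measure $d\omega$. The space $\G$ of oriented great circles carries its invariant probability measure $m$. The circle through $x$ in the direction $\omega$ is $\ell(x,\omega)$, and $\dot\ell(x)$ is the direction of $\ell$ at $x$. For operators on $\Y_k$ we put $\tau_k=n_k^{-1}\mathrm{Tr}$ and $\|B\|_p=(\tau_k|B|^p)^{1/p}$. The Schatten norms $\|\cdot\|_{\Sc^p}$ are not normalized.

\subsection{Weinstein's law}
We call a finite real Borel measure $\mu$ on $S^d$ \emph{admissible} if it has the following two properties.

(A1) $|\mu|$ vanishes on sets of capacity zero, and $\mu_-$ is infinitesimally form bounded: for every $\eps>0$ we have $\int|u|^2d\mu_-\le\eps\|\nabla u\|^2+C_\eps\|u\|^2$ on $H^1(S^d)$.

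(A2) The singular part of $\mu$ is concentrated on a Borel set of $\sigma$-finite $\Hm$ measure.

\noindent By (A1), the form $q[u]=\|\nabla u\|^2+\int|u|^2d\mu$ is closed and bounded below on $H^1\cap L^2(\mu_+)$, where we use quasi-continuous representatives \cite{FOT}. It defines $-\Delta+\mu$, which has compact resolvent. Every $V\in L^1$ with $V_-$ in the Kato class, or in $L^{d/2}$ when $d\ge3$, is admissible. So is every integrable density that is bounded below on a compact Lipschitz hypersurface.

By (A2) and \cite[Chapter 15]{Ma}, we can write
\begin{equation}\label{dec}
\mu=V\,dx+\sigma\,\Hm|_\Gamma+\mu_u .
\end{equation}
Here $V\in L^1$, the set $\Gamma$ is a countable disjoint union of compact subsets of $C^1$ hypersurfaces, with unit normal $\nu$, and $\mu_u$ is concentrated on a purely unrectifiable set of $\sigma$-finite $\Hm$ measure. Moving mass from $x$ to $-x$ will not affect the limits of $\N_k$. So wherever $\Gamma$ contains both $x$ and $-x$, we keep one of the two points and give it the density $\sigma(x)+\sigma(-x)$. We then remove the points where $\sigma=0$. \emph{From now on $\Gamma$ contains no antipodal pair and $\sigma\ne0$ on $\Gamma$.} Thus $\Hm(\Gamma)=0$ means that the even part of $\mu$ has no rectifiable component of codimension one.

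The X-ray transform of $\mu$ is the measure on $\G$ given by
\[
\int a\,dX\mu=\frac1{|S^d|}\int_{S^d}\int_{S_x}a(\ell(x,\omega))\,d\omega\,d\mu(x).
\]
For $\mu=V\,dx$ its density $XV(\ell)$ is the mean of $V$ over $\ell$. For the surface part we use Crofton's formula \cite{Sa}: for Borel functions $F\ge0$,
\begin{equation}\label{crof}
\int_\G\sum_{x\in\ell\cap\Gamma}F(x,\dot\ell(x))\,dm=\frac{2\pi}{|S^d|}\int_\Gamma\int_{S_x}F(x,\omega)\,|\omega\cdot\nu(x)|\,d\omega\,d\Hm .
\end{equation}
The measure $X\mu_u$ is singular, see the proof of Lemma \ref{unrect}. So the absolutely continuous part of $X\mu$ has the density
\[
g(\ell)=XV(\ell)+\sum_{x\in\ell\cap\Gamma}w(x,\ell),\qquad w(x,\ell)=\frac{\sigma(x)}{2\pi|\dot\ell(x)\cdot\nu(x)|}.
\]
Weinstein's formula predicts the limit $g_*m$.

\begin{thm}\label{thm1}
Let $d\ge2$ and let $\mu$ be admissible.

{\rm(i)} If $\Hm(\Gamma)=0$, then $\N_k$ converges weakly to $g_*m=(XV)_*m$.

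{\rm(ii)} If $\Hm(\Gamma)>0$, then no subsequence of $\N_k$ converges weakly to $g_*m$.
\end{thm}

In particular, Weinstein's law holds for all admissible $V\in L^1$, and the positive part of $V$ need not be form bounded. We do not treat singular measures that violate (A2), such as self-similar measures of dimension between $d-1$ and $d$.

\subsection{The reflection graph}
The reason for (ii) is that a hypersurface reflects a wave as strongly as it shifts its phase. For $x\in\ell\cap\Gamma$ and $\omega=\dot\ell(x)$, let
\[
r_x\ell=\ell(x,\omega^*),\qquad\omega^*=\omega-2(\omega\cdot\nu(x))\nu(x).
\]
The \emph{reflection graph} has vertex set $\G$, and an edge of weight $w(x,\ell)=w(x,r_x\ell)$ from $\ell$ to $r_x\ell$ for each $x\in\ell\cap\Gamma$. Let
\[
h(\ell)=X|V|(\ell)+\sum_{x\in\ell\cap\Gamma}|w(x,\ell)|,
\]
which is integrable by \eqref{crof}. The right side of \eqref{crof} is invariant under $\omega\mapsto\omega^*$, so the components of the graph that meet a given null set form a null set. We discard the components that contain a circle with $h=\infty$, or a circle tangent or normal to $\Gamma$. The remaining components are countable. They have no loops or multiple edges, because two different great circles share at most one antipodal pair.

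On each component we consider the operator
\begin{equation}\label{J}
(Jf)(\ell)=XV(\ell)f(\ell)+\sum_{x\in\ell\cap\Gamma}w(x,\ell)\big(f(\ell)+f(r_x\ell)\big).
\end{equation}
Its diagonal is $g$. For $t>0$, the truncation $J_t=\1_{h\le t}J\1_{h\le t}$ is self-adjoint on square summable functions, with norm at most $2t$ by Schur's test. Its density of states $\N^t$ is defined by
\[
\int f\,d\N^t=\int_\G\langle f(J_t)\delta_\ell,\delta_\ell\rangle\,dm(\ell).
\]
We say that $\Gamma$ is \emph{aperiodic} if the component of almost every $\ell$ is a tree. This is an analogue of the nonperiodicity condition in the two-term Weyl law \cite{SV}.

\begin{thm}\label{thm2}
Let $d\ge2$, let $\mu$ be admissible, and suppose that $\Gamma$ is aperiodic. Then $\N^t$ converges weakly as $t\to\infty$ to a probability measure $\N$, the density of states of $J$, and $\N_k$ converges weakly to $\N$.
\end{thm}

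Aperiodicity cannot be omitted. By Observation 2 below, $\N_k$ has no limit for three orthogonal great circles on $S^2$. For convex hypersurfaces, the graph is made of billiard trajectories.

\begin{cor}\label{convex}
Let $\Omega$ be a strictly convex $C^1$ domain with closure in an open hemisphere, and let $\mu=\sigma\Hm|_{\partial\Omega}$, where $\sigma$ is integrable and bounded below. Suppose that the periodic billiard trajectories in $\Omega$ have measure zero. Then $\N_k$ converges weakly to the density of states of $J$. On the trajectory with impact points $x_n$ and angles $\theta_n$ to the boundary, $J$ is the Jacobi matrix
\[
(Jf)_n=w_nf_{n-1}+(w_n+w_{n+1})f_n+w_{n+1}f_{n+1},\qquad w_n=\frac{\sigma(x_n)}{2\pi\sin\theta_n},
\]
and $J=0$ on the circles that miss $\Omega$. The hypothesis on periodic trajectories holds if $\partial\Omega$ is real analytic with positive definite second fundamental form.
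\end{cor}

The splitting of a restriction operator into a pseudodifferential part and a reflection goes back to Toth--Zelditch \cite{TZ}. They used it for smooth hypersurfaces, together with the fact that a Fourier integral operator with a null fixed point set has vanishing normalized trace. Our proof follows this picture, but Fourier integral operators are not available for $C^1$ hypersurfaces. We extract the reflection from one Hilbert--Schmidt asymptotic formula and positivity. As in the work of Frank--Sabin \cite{FS1} on orthonormal systems, we pass between $\gamma^*\gamma$ and $\gamma\gamma^*$ in Schatten classes, where $\gamma$ is the restriction operator.

\subsection{Organization of the paper}
Section 2 reduces the problem to an operator on $\Y_k$. Section 3 treats the integrable and the unrectifiable parts of $\mu$, and Section 4 treats a small piece of a hypersurface. Theorems \ref{thm1} and \ref{thm2} are proved in Section 5. Section 6 shows that aperiodicity is needed, and Section 7 contains the applications.

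\section{Reduction to a single eigenspace}
Let $\kappa_k=n_k/|S^d|$. Let $Z_y\in\Y_k$ be the zonal function with $u(y)=\langle u,Z_y\rangle$ for $u\in\Y_k$, so that $\|Z_y\|^2=\kappa_k$. For a finite measure $\mu$, define $A_k(\mu)$ on $\Y_k$ by $\langle A_k(\mu)u,u\rangle=\int|u|^2d\mu$. Then
\begin{equation}\label{tr}
A_k(\mu)=\int\langle\,\cdot\,,Z_y\rangle Z_y\,d\mu(y),\qquad\|A_k(\mu)\|_1\le\frac{\|\mu\|}{|S^d|}.
\end{equation}
In particular, the eigenvalue distributions of $A_k(\mu)$ are tight. Since $|u|^2$ is even for $u\in\Y_k$, the normalization of $\Gamma$ in Section 1.1 does not change $A_k(\mu)$.

\begin{prop}\label{red}
If $\mu$ satisfies {\rm(A1)}, then $\int f\,d\N_k-\tau_kf(A_k(\mu))\to0$ for every bounded continuous $f$.
\end{prop}

\begin{proof}
Let $N(E)=\#\{j:\lambda_j\le E\}$ and $F_k(t)=\tau_k\1_{(-\infty,t]}(A_k(\mu))$. By tightness, it suffices to show that for all $t\in\mathbb R$, $\eps>0$ and large $k$,
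\begin{equation}\label{count}
F_k(t-\eps)-\eps\le\frac{N(E_k+t)-M_k}{n_k}\le F_k(t+\eps)+\eps .
\end{equation}
Fix $\eta\in(0,\frac1{10})$ much smaller than $\eps^2$. A self-adjoint $B$ with $\|B\|_1\ls\eta$ has $O(\eta n_k/\eps)$ eigenvalues outside $[-\eps,\eps]$. So perturbing $A_k(\mu)$ by $B$ only produces errors of the size allowed in \eqref{count}.

Let $\Pi_j$ be the projection onto $\Y_j$, and put $p[v]=\sum_j|E_j-E_k|\,\|\Pi_jv\|^2$. On $\bigoplus_{j\le2k,\,j\ne k}\Y_j$ we have $p[v]\ge k\|v\|^2$, and the trace of the form $\int|v|^2d|\mu|$ relative to $p$ is
\[
\|\mu\|\sum_{j\le2k,\,j\ne k}\frac{\kappa_j}{|E_j-E_k|}\ls k^{d-2}\log k=o(n_k).
\]
Hence there are subspaces $L^-\subset\bigoplus_{j<k}\Y_j$ and $L^+\subset\bigoplus_{k<j\le2k}\Y_j$, of codimension $o(n_k)$, on which $\int|v|^2d|\mu|\le\eta^2p[v]$. We shall also use
\begin{equation}\label{ele}
\big||y+v|^2-|y|^2\big|\le\eta|y|^2+2\eta^{-1}|v|^2 .
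\end{equation}

For $u=y+v$ with $y\in\Y_k$ and $v\in L^-$, and for large $k$, we obtain
\[
q[u]-(E_k+t)\|u\|^2\le\big\langle(A_k(\mu)+\eta A_k(|\mu|)-t)y,y\big\rangle-\tfrac12p[v].
\]
The min-max principle and \eqref{tr} give the first inequality in \eqref{count}.

For the second one, we first truncate $\mu_+$. Let $G_s$ be the kernel of $(s-\Delta)^{-1}$. The potential $G_1\mu_+$ is finite outside a set of capacity zero, hence $\mu_+$-almost everywhere. Where it is finite, $G_s\mu_+$ decreases to $0$ as $s\to\infty$. By Egorov's theorem the convergence is uniform on a set $B$ with $\mu_+(B^c)\le\eta$. Schur's test for $G_s$ on $L^2(\1_B\mu_+)$ gives
\[
\int_B|u|^2d\mu_+\le\big(\sup_BG_s\mu_+\big)\big(\|\nabla u\|^2+s\|u\|^2\big).
\]
So $\mu'=\1_B\mu_+-\mu_-$ satisfies $\mu'\le\mu$ and $\|\mu-\mu'\|\le\eta$, and $|\mu'|$ is infinitesimally form bounded.

If $z\in H^1$ is orthogonal to all $\Y_j$ with $j\le2k$, it follows that $\int|z|^2d|\mu'|\le o(1)\|\nabla z\|^2$, uniformly in $z$. Also $(E_k+t)\|z\|^2\le\frac12\|\nabla z\|^2$ for large $k$. Let $u=y+v+z$ be in the form domain, with $y\in\Y_k$ and $v\in L^+$. We replace $\mu$ by $\mu'$ and apply \eqref{ele} to $v+z$. This yields
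\[
q[u]-(E_k+t)\|u\|^2\ge\big\langle(A_k(\mu')-\eta A_k(|\mu|)-t)y,y\big\rangle+\tfrac12p[v]+\tfrac14\|\nabla z\|^2 .
\]
These $u$ form a subspace of codimension at most $M_k+o(n_k)$. The min-max principle and \eqref{tr} give the second inequality in \eqref{count}.
\end{proof}

\section{Quantization on the space of great circles}
For $\ell=\ell(y,\omega)$ and $\zeta=y+i\omega$, let $\phi_\ell=\phi^k_\ell=c_k(x\cdot\zeta)^k\in\Y_k$ be the normalized highest weight harmonic. It depends only on $\ell$ up to a phase, and $c_k>0$ has polynomial size. We have
\begin{equation}\label{ov}
\langle\phi_\ell,\phi_{\ell'}\rangle=(\zeta\cdot\overline{\zeta'}/2)^k,
\end{equation}
which is exponentially small when $\ell$ and $\ell'$ are separated. By Schur's lemma, $W_ku(\ell)=n_k^{1/2}\langle u,\phi_\ell\rangle$ is an isometry from $\Y_k$ into $L^2(\G)$. The Berezin--Toeplitz operators $T_k(a)=W_k^*aW_k$ depend positively on $a$, and they satisfy
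\[
T_k(1)=1,\qquad\tau_kT_k(a)=\int a\,dm,\qquad\|T_k(a)\|_p\le\|a\|_{L^p(\G)}\quad(p=1,2,\infty).
\]
For continuous $a$, \eqref{ov} gives
\begin{equation}\label{coh}
\|(T_k(a)-a(\ell))\phi_\ell\|\le\|(a-a(\ell))W_k\phi_\ell\|\to0
\end{equation}
uniformly in $\ell$. Since $\|B\|_2^2=\int\|B\phi_\ell\|^2dm$, we get
\begin{equation}\label{mult}
\|T_k(a)T_k(b)-T_k(ab)\|_2\to0,
\end{equation}
first for continuous $a,b$, and then for $a,b\in L^\infty(\G)$ by approximation.

\subsection{Zonal functions}
For $y\in S^d$ and a function $b$ on $S_y$, let
\[
\Psi_yb(x)=\kappa_k\int_{S_y}b(\omega)\,(x\cdot(y+i\omega))^k\,d\omega\ \in\Y_k .
\]
Then $\Psi_y1=Z_y$, since both are zonal and equal $\kappa_k$ at $y$. For a function $a$ on $\G$, we write $a_y(\omega)=a(\ell(y,\omega))$.

\begin{lem}\label{zonal}
The operator $Q_k=\kappa_k^{-1/2}\Psi_y:L^2(S_y)\to\Y_k$ is a contraction, and $Q_k^*Q_k\to1$ strongly. For $a\in C(\G)$ and $b\in L^\infty(S_y)$,
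\[
\|T_k(a)Q_kb-Q_k(a_yb)\|\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{ov}, the kernel of $Q_k^*Q_k$ is a positive multiple of $(1+\omega\cdot\omega')^k$. It has integral one, because $\|Q_k1\|=1$. So it is an approximate identity, which proves the first statement.

Given $\eps>0$, choose finitely many disjoint compact sets $B_i\subset S_y$, of total measure at least $1-\eps^2$, and disjoint open sets $O_i\supset\ell(y,B_i)$ in $\G$ on which $a$ is within $\eps$ of a constant $\alpha_i$. By \eqref{ov}, $W_kQ_k(b\1_{B_i})$ is exponentially small outside $O_i$. Therefore
\[
\Big\|\sum_i(a-\alpha_i)W_kQ_k(b\1_{B_i})\Big\|\le\eps\|b\|_{L^2}+o(1).
\]
Apply $W_k^*$, and note that $b-\sum_ib\1_{B_i}$ and $a_yb-\sum_i\alpha_ib\1_{B_i}$ are $O(\eps)$ in $L^2(S_y)$.
\end{proof}

By \eqref{tr}, Lemma \ref{zonal} and dominated convergence, we have
\begin{equation}\label{first}
\tau_k\big(A_k(\mu)T_k(a_1)\cdots T_k(a_n)\big)\to\int a_1\cdots a_n\,dX\mu
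\end{equation}
for every finite measure $\mu$ and all $a_1,\dots,a_n\in C(\G)$.

\subsection{The integrable and the unrectifiable parts}
The next lemma is a form of the classical averaging principle \cite{We,Wi}.

\begin{lem}\label{integ}
If $V\in L^1(S^d)$, then $\|A_k(V\,dx)-T_k(XV)\|_1\to0$.
\end{lem}

\begin{proof}
Both operators are $O(\|V\|_{L^1})$ in $\|\cdot\|_1$, so we may assume that $V$ is a polynomial. Fix $\ell$, let $\theta=\arg(x\cdot\zeta)$, and write $V=\sum_jv_je^{ij\theta}$ on $\ell$. This is a finite sum with $v_0=XV(\ell)$. The density $|\phi_\ell^k|^2$ concentrates on $\ell$, and $c_{k+1}/c_k\to1$. Hence $\|e^{ij\theta}\phi^k_\ell-\phi_\ell^{k+j}\|\to0$ for each $j$, and $\|V\phi_\ell^k-\sum_jv_j\phi_\ell^{k+j}\|\to0$. Projecting onto $\Y_k$ gives $\|(A_k(V\,dx)-XV(\ell))\phi_\ell\|\to0$. We conclude by \eqref{coh} and dominated convergence in $\ell$.
\end{proof}

\begin{lem}\label{unrect}
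For every $\eps>0$ and all large $k$, the operator $A_k(\mu_u)$ is the sum of a self-adjoint operator of rank at most $4\eps n_k$ and an operator $B$ with $\|B\|_1\le3\eps$.
\end{lem}

\begin{proof}
By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma}, almost every line in $\mathbb R^d$ misses a given purely unrectifiable set of finite $\Hm$ measure. Central projection of a hemisphere maps great circles to lines. So $X|\mu_u|$ is concentrated on an $m$-null set. Choose a continuous $0\le a\le1$ with $\int a\,dm\le\eps$ and $\int(1-a)\,dX|\mu_u|\le\eps$. Let $P$ be the spectral projection of $T_k(a)$ for $[0,\frac12)$. Then $1-P$ has rank at most $2\eps n_k$, and $P\le2T_k(1-a)$. By \eqref{first},
\[
\|PA_k(\mu_u)P\|_1\le\tau_k\big(PA_k(|\mu_u|)\big)\le2\eps+o(1).
\]
Take $B=PA_k(\mu_u)P$.
\end{proof}

By Lemma \ref{unrect} and the min-max principle, $\mu_u$ has no effect on the limits of the eigenvalue distribution of $A_k(\mu)$.

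\subsection{The limit algebra}
It is convenient to let $k\to\infty$ along a free ultrafilter $\U$. Let $\M$ be the algebra of sequences $(B_k)$ of operators on $\Y_k$ that are bounded in operator norm, modulo those with $\lim_\U\|B_k\|_2=0$. This is a von Neumann algebra with the faithful normal trace $\tau=\lim_\U\tau_k$, see \cite[Appendix A]{BO}. By \eqref{mult}, the map $a\mapsto(T_k(a))$ is a trace preserving, hence normal, embedding of $L^\infty(\G)$. We identify $a$ with its image.

Call a sequence $(B_k)$ \emph{uniformly integrable} if bounded sequences approximate it arbitrarily well in the seminorm $\lim_\U\|\cdot\|_1$. By completion, such a sequence has a class $[B_k]$ in the noncommutative space $L^1(\M)$, see \cite{Ne} for this space. The passage to the class preserves positivity, the trace, the $L^1$ norm, and products with bounded sequences. The \emph{law} of a self-adjoint $B\in L^1(\M)$ is the probability measure $f\mapsto\tau f(B)$. By Duhamel's formula,
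\begin{equation}\label{duh}
|\tau e^{isB}-\tau e^{isB'}|\le|s|\,\|B-B'\|_1 ,
\end{equation}
and the same holds for $\tau_k$. So for a self-adjoint uniformly integrable sequence, the eigenvalue distribution of $B_k$ converges along $\U$ to the law of $[B_k]$.

\section{A small piece of a hypersurface}
Let $0<\delta<\frac14$. Let $K$ be a compact subset of a $C^1$ hypersurface with a continuous unit normal $\nu$. For distinct $x,y\in K$, let $e(y,x)\in S_y$ be the direction from $y$ to $x$. We say that $K$ is \emph{$\delta$-flat} if its diameter is at most $\delta$ and $|e(y,x)\cdot\nu(y)|\le\delta$ for all such $x,y$. Every point of a $C^1$ hypersurface has a $\delta$-flat neighborhood in it. For a $\delta$-flat set $K$, put
\begin{align*}
\mathcal T&=\{\ell(y,\omega):y\in K,\ |\omega\cdot\nu(y)|\le\delta\},\\
D^\pm&=\{\ell(y,\omega):y\in K,\ \pm\,\omega\cdot\nu(y)\ge2\delta\},\qquad D=D^+\cup D^- .
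\end{align*}
A circle $\ell(y,\omega)$ with $y\in K$ and $|\omega\cdot\nu(y)|>\delta$ meets $K$ only at $y$. So $\mathcal T$, $D^+$ and $D^-$ are disjoint compact sets. Let $D^*\supset D$ be the set of circles outside $\mathcal T$ that meet $K$. For $\ell=\ell(y,\omega)\in D^*$ with $y\in K$, define
\[
r\ell=\ell(y,\omega^*),\qquad w_K(\ell)=\frac1{2\pi|\omega\cdot\nu(y)|}.
\]
Elsewhere let $r\ell=\ell$ and $w_K=0$. By \eqref{crof}, $r$ is a measure preserving involution. It preserves $w_K$ and exchanges $D^+$ and $D^-$.

\begin{prop}\label{mirror}
Let $K$ be $\delta$-flat. There is $R\in\M$ with
\begin{equation}\label{rel}
R=R^*,\qquad R^2=\1_D,\qquad Ra=(a\circ r)R\quad\text{for all }a\in L^\infty(\G),
\end{equation}
such that any bounded sequence $(B_k)$ of class $w_K(\1_D+R)$ satisfies
\[
\lim_\U\|A_k(\Hm|_K)-B_k\|_1\le C_d\,\delta^{1/2}\,\Hm(K).
\]
\end{prop}

\begin{proof}
Write $A_k=A_k(\Hm|_K)=\gamma^*\gamma$, where $\gamma:\Y_k\to L^2(K,\Hm)$ is the restriction operator. Then $\|\gamma\|_{\Sc^2}^2=\kappa_k\Hm(K)$. In Steps 1--3, $a$ is a real smooth function on $\G$ whose support is disjoint from $\mathcal T$. Let $G_k(a)$ be the operator on $L^2(K)$ with kernel $\Psi_ya_y(x)$.

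\emph{Step 1: kernel bound.} Let $x,y\in K$ be at distance $s>0$, and let $e=e(y,x)$. Then
\[
\Psi_ya_y(x)=\kappa_k\int_{-1}^1\alpha(t)(\cos s+it\sin s)^k\,dt,
\]
where $\alpha(t)\,dt$ is the image of $a_y\,d\omega$ under $t=e\cdot\omega$. Since $\ell(y,\pm e)\in\mathcal T$, the function $a_y$ vanishes on neighborhoods of $\pm e$ of a fixed size. So $\alpha\in C_0^\infty(-1,1)$, with bounds independent of $x$ and $y$. Integration by parts gives, for every $N$,
\begin{equation}\label{ker}
|\Psi_ya_y(x)|\ls k^{d-1}(1+ks)^{-N}.
\end{equation}
The part of $K$ in a ball of radius $\rho$ has measure $O(\rho^{d-1})$. So $\|G_k(a)\|\ls1$ by Schur's test.

\emph{Step 2: Hilbert--Schmidt norm.} We claim that
\begin{equation}\label{HS}
\frac1{n_k}\|G_k(a)\|_{\Sc^2}^2\to I(a):=\int_\G w_K^2\,\big(a^2+a\,(a\circ r)\big)\,dm .
\end{equation}
Almost every $y\in K$ is a density point of $K$ in the hypersurface. At such a point, substitute $x=\exp_y(z/k)$. The measure $k^{d-1}\Hm|_K$ converges vaguely to Lebesgue measure on $\nu(y)^\perp\subset T_yS^d$, and $\kappa_k^{-1}\Psi_ya_y(x)$ converges locally uniformly to $\int a_y(\omega)e^{iz\cdot\omega}d\omega$. By Plancherel's theorem,
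\[
\int_{\nu^\perp}\Big|\int a_y(\omega)e^{iz\cdot\omega}d\omega\Big|^2dz=\frac{(2\pi)^{d-1}}{|S^{d-1}|}\int_{\omega\cdot\nu>0}\frac{(a_y(\omega)+a_y(\omega^*))^2}{\omega\cdot\nu}\,d\omega .
\]
Also $k^{1-d}\kappa_k\to(2\pi)^{-d}|S^{d-1}|$. The bound \eqref{ker} controls the tails in $z$ and allows dominated convergence in $y$. So the limit in \eqref{HS} is
\[
\frac1{2\pi|S^d|}\int_K\int_{\omega\cdot\nu>0}\frac{(a_y(\omega)+a_y(\omega^*))^2}{\omega\cdot\nu}\,d\omega\,d\Hm(y),
\]
which equals $I(a)$ by \eqref{crof}.

\emph{Step 3: duality.} The positive operator $C_k=\gamma T_k(a)^2\gamma^*$ has the kernel $(T_k(a)^2Z_y)(x)$. By H\"older's inequality in Schatten classes and Lemma \ref{zonal},
\[
\|C_k-G_k(a^2)\|_{\Sc^1}\le\|\gamma\|_{\Sc^2}\Big(\int_K\|T_k(a)^2Z_y-\Psi_y(a_y^2)\|^2\,d\Hm(y)\Big)^{1/2}=o(n_k).
\]
Let $L=\sup_k\|G_k(a^2)\|$. Testing against $\1_{C_k>L}$ shows that $\mathrm{Tr}\,(C_k-L)_+=o(n_k)$. Thus $\min(C_k,L)-G_k(a^2)$ is bounded in operator norm and is $o(n_k)$ in $\Sc^1$, so the square of its $\Sc^2$ norm is $o(n_k)$. Now $T_k(a)A_kT_k(a)$ has the same nonzero eigenvalues as $C_k$. Hence it is uniformly integrable, its class lies in $\M$, and
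\begin{equation}\label{second}
\big\|[T_k(a)A_kT_k(a)]\big\|_2^2=I(a^2).
\end{equation}

\emph{Step 4: the reflection.} Fix a smooth $0\le\chi\le1$ that equals $1$ on $D$ and has support disjoint from $\mathcal T$. Let $A'=[T_k(\chi)A_kT_k(\chi)]$, a positive element of $\M$. For any real $b\in C^\infty(\G)$, Lemma \ref{zonal} gives $\|\gamma(T_k(\chi b)-T_k(\chi)T_k(b))\|_{\Sc^2}^2=o(n_k)$. So \eqref{second} and \eqref{first} imply
\begin{equation}\label{two}
\|bA'b\|_2^2=I(\chi^2b^2),\qquad\tau(A'b)=\int b\,\chi^2w_K\,dm .
\end{equation}
By normality, the second identity extends to $b\in L^\infty(\G)$.

Left and right multiplication by functions are commuting normal representations on $L^2(\M)$. Let $\varrho$ be the joint spectral measure of the vector $A'$ on $\G\times\G$, so that
\[
\Big\|\sum_ia_iA'b_i\Big\|_2^2=\int\Big|\sum_ia_i(\ell)b_i(\ell')\Big|^2d\varrho(\ell,\ell')
\]
for bounded Borel functions $a_i,b_i$. The measure $\varrho$ is symmetric, since $A'$ is self-adjoint. Squares of smooth functions are dense among nonnegative continuous functions, so the first identity in \eqref{two} determines $\varrho$ by polarization. We find that on $D\times D$, $\varrho$ is the sum of the images of $w_K^2\,dm|_D$ under $\ell\mapsto(\ell,\ell)$ and $\ell\mapsto(\ell,r\ell)$.

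In particular $\|\1_{D^\pm}A'\1_{D^\pm}\|_2^2=\int_{D^\pm}w_K^2\,dm$. By \eqref{two}, the inner product of $\1_{D^\pm}A'\1_{D^\pm}$ with $w_K\1_{D^\pm}$ has the same value. Hence
\[
\1_{D^\pm}A'\1_{D^\pm}=w_K\1_{D^\pm}.
\]
The function $v=w_K^{-1/2}\1_D$ is bounded, and we define $R$ by $vA'v=\1_D+R$. Then $R$ is self-adjoint, and it is off-diagonal with respect to $D^+$ and $D^-$. We have $\1_D+R\ge0$, and conjugation by $\1_{D^+}-\1_{D^-}$ gives $\1_D-R\ge0$. So $R^2\le\1_D$.

The joint spectral measure of $R$ is the image of $m|_D$ under $\ell\mapsto(\ell,r\ell)$. This gives $Ra=(a\circ r)R$ for all $a\in L^\infty(\G)$. It also gives $\tau(R^2)=m(D)$, so $R^2=\1_D$. We have proved \eqref{rel} and
\[
\1_DA'\1_D=w_K(\1_D+R).
\]

\emph{Step 5: the tangential directions.} The total mass of $X(\Hm|_K)$ is $\Hm(K)/|S^d|$, and its mass outside $D$ is at most $C_d\,\delta\,\Hm(K)$. By \eqref{first},
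\[
\|A_k-T_k(\chi)A_kT_k(\chi)\|_1\le\frac2{n_k}\|\gamma\|_{\Sc^2}\|\gamma T_k(1-\chi)\|_{\Sc^2}\le C_d\,\delta^{1/2}\Hm(K)+o(1).
\]
Similarly, by \eqref{two},
\[
\|A'-\1_DA'\1_D\|_1\le2\,\tau(A')^{1/2}\,\tau\big(A'(1-\1_D)\big)^{1/2}\le C_d\,\delta^{1/2}\Hm(K).
\]
These two bounds complete the proof.
\end{proof}

\section{Proof of the main theorems}
By Proposition \ref{red} and Lemma \ref{unrect}, it suffices to study the eigenvalue distribution of $A_k=A_k(V\,dx+\sigma\Hm|_\Gamma)$. Fix a free ultrafilter $\U$.

Choose $\delta_j\to0$ and simple functions $\sigma_j=\sum_i\beta_i\1_{K_i}$ with $|\sigma_j|\le|\sigma|$ and $\sigma_j\to\sigma$ almost everywhere on $\Gamma$. For each $j$, we take the $K_i\subset\Gamma$ to be finitely many disjoint $\delta_j$-flat sets, each inside one of the compact pieces of $\Gamma$. Let $D_i,r_i,R_i$ be the objects that Proposition \ref{mirror} attaches to $K_i$, and put $w_i=\beta_iw_{K_i}\1_{D_i}$. We suppress their dependence on $j$. Define
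\[
A^{(j)}=XV+\sum_iw_i(1+R_i)\in L^1(\M).
\]
By \eqref{tr}, Lemma \ref{integ} and Proposition \ref{mirror}, the sequence $A_k$ is uniformly integrable, and its class $A$ satisfies
\begin{equation}\label{app}
\|A-A^{(j)}\|_1\ls\|\sigma-\sigma_j\|_{L^1(\Gamma)}+\delta_j^{1/2}\|\sigma\|_{L^1(\Gamma)}\to0 .
\end{equation}
So $\N_k$ converges along $\U$ to the law of $A$.

Let $P=\1_{h\le t}$. Since $w_i$ commutes with $R_i$, we have $\pm A^{(j)}\le2h$, and so $\|PA^{(j)}P\|\le2t$. Together with \eqref{app}, this shows that $\|PAP\|\le2t$ and that $PA^{(j)}P\to PAP$ in $L^n(\M)$ for every finite $n$.

\begin{lem}\label{word}
Let $U=R_{i_1}\cdots R_{i_s}$ with $s\ge1$ and $i_l\ne i_{l+1}$ for all $l$. Suppose that $s\le2$, or that $\Gamma$ is aperiodic. Then $\tau(bU)=0$ for all $b\in L^\infty(\G)$.
\end{lem}

\begin{proof}
Let $\vartheta=r_{i_s}\circ\dots\circ r_{i_1}$. Let $E$ be the set of $\ell$ with $\ell\in D_{i_1}$, $r_{i_1}\ell\in D_{i_2}$, and so on. By \eqref{rel}, $U=\1_EU$ and $Ua=(a\circ\vartheta)U$. For $\ell\in E$, the successive reflections form a walk in the reflection graph. This walk does not backtrack, because the $K_i$ are disjoint. It cannot be closed if the component is a tree. It cannot be closed if $s\le2$ either, as there are no loops or multiple edges.

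So, up to a null set, $E$ is a countable disjoint union of Borel sets $B$ with $\vartheta(B)\cap B=\emptyset$. For each of them,
\[
\tau(b\1_BU)=\tau(b\1_BU\1_B)=\tau\big(b\1_B(\1_B\circ\vartheta)U\big)=0 .
\]
We sum over $B$, using the normality of $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
On functions on the graph, put $\tilde R_if=\1_{D_i}\cdot(f\circ r_i)$ and $J^{(j)}=XV+\sum_iw_i(1+\tilde R_i)$. The $\tilde R_i$ satisfy the same relations \eqref{rel} as the $R_i$. Expand $(PA^{(j)}P)^n$, move all functions to the left, and replace each $R_i^2$ by $\1_{D_i}$. The result is a bounded function $b_0$ plus finitely many terms $bU$ as in Lemma \ref{word}. The expansion of $(PJ^{(j)}P)^n$ is identical, with $\tilde R_i$ in place of $R_i$, and its nonempty words have zero diagonal on a tree. Therefore
\[
\tau\big((PA^{(j)}P)^n\big)=\int b_0\,dm=\int_\G\big\langle(PJ^{(j)}P)^n\delta_\ell,\delta_\ell\big\rangle\,dm .
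\]

The operator $J^{(j)}$ has the form \eqref{J}, with the edge weights
\begin{equation}\label{wj}
w(x,\ell)\,\frac{\sigma_j(x)}{\sigma(x)}\,\1_{|\dot\ell(x)\cdot\nu(x)|\ge2\delta_j}.
\end{equation}
These are bounded by $|w|$, and they converge to $w$ on almost every component. The matrix element above is a sum over closed walks. With the weights $|w|$ and $X|V|$, this sum is at most $(2t)^n$. So dominated convergence gives
\[
\tau\big((PAP)^n\big)=\int_\G\langle J_t^n\delta_\ell,\delta_\ell\rangle\,dm\qquad\text{for all }n .
\]
Both operators are bounded, so the law of $PAP$ is $\N^t$.

As $t\to\infty$, we have $\|PAP-A\|_1\to0$. By \eqref{duh}, $\N^t$ converges weakly to the law of $A$. In particular this law does not depend on $\U$, and so the whole sequence $\N_k$ converges to it. \qed

\subsection{Proof of Theorem \ref{thm1}}
If $\Hm(\Gamma)=0$, then $A=XV$ for every $\U$, which proves (i).

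Now let $\Hm(\Gamma)>0$, and put $g_j=XV+\sum_iw_i$. Then $|g_j|\le h$, and $g_j\to g$ in $L^1(\G)$. By Lemma \ref{word} with $s=1$ and \eqref{app},
\begin{equation}\label{cond}
\tau(Ab)=\int gb\,dm\qquad\text{for all }b\in L^\infty(\G).
\end{equation}
By Lemma \ref{word} with $s=2$, the terms of $P(A^{(j)}-g_j)P=\sum_iPw_iR_iP$ are orthogonal in $L^2(\M)$. Letting $j\to\infty$ and using \eqref{wj}, we obtain
\[
\|P(A-g)P\|_2^2=\int_\G\sum_{x\in\ell\cap\Gamma}w(x,\ell)^2\,\1_{h(\ell)\le t}\,\1_{h(r_x\ell)\le t}\,dm .
\]
This is positive for large $t$ by \eqref{crof}. Hence $A\ne g$.

Suppose that a subsequence of $\N_k$ converges to $g_*m$, and choose $\U$ to contain this subsequence. Then $A$ and $g$ have the same law. Let $c$ be a real number that is not an atom of this law, and let $p=\1_{g>c}$. By \eqref{cond},
\[
\tau\big((A-c)p\big)=\int(g-c)_+\,dm=\tau\big((A-c)_+\big).
\]
Equivalently, $\tau((A-c)_+(1-p))+\tau((A-c)_-\,p)=0$. Both terms are nonnegative, so both vanish, and $p=\1_{A>c}$. This holds for a dense set of $c$, so $A=g$. The contradiction proves (ii). \qed

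\section{Necessary conditions}
In this section $d=2$ and $V=0$. We compute the limit for one great circle, and use it to show that Theorem \ref{thm2} fails without aperiodicity.

\medskip
\noindent\textbf{Observation 1.} Let $\mu$ have the density $\sigma_0$ on the equator. Then $\Gamma$ lies in a half of the equator, and $\sigma(x)=\sigma_0(x)+\sigma_0(-x)$. Almost every great circle meets this half exactly once. So each component of the graph is at most a single edge, on which
\[
J=w\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
Thus $\N$ is the average of $\delta_0$ and the law of $2w$, whereas Weinstein's formula gives the law of $w$. The harmonics that are odd across the equator account for $\delta_0$. On even functions, $-\Delta+\mu$ is the Robin Laplacian of the hemisphere with coefficient $s=\sigma_0/2$. Its clusters therefore follow the law of
\[
\frac{2(s(x)+s(-x))}{\pi\sqrt{1-\xi^2}},
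\]
with $x$ uniform on the equator and $\xi$ uniform on $[-1,1]$. This is the formula of Pushnitski--Wigman \cite{PW}.

\medskip
\noindent\textbf{Observation 2.} Let $\mu=\mu_1+\mu_2+\mu_3$, where $\mu_i$ is arc length on the circle $\{x_i=0\}$. We claim that $\N_k$ has no limit. The operator $A_k(\mu)$ preserves the parity in each variable.

If $k$ is odd, there are $(k-1)/2$ independent harmonics that are odd in all three variables, and they lie in the kernel of $A_k(\mu)$. So every limit along odd $k$ has mass at least $\frac14$ at $0$.

If $k$ is even, each parity class is even in some variable $x_i$, and $A_k(\mu)\ge A_k(\mu_i)$. For $\mu_i$ we have $2w\ge2/\pi$. By Observation 1, $A_k(\mu_i)$ has only $o(k)$ eigenvalues below $\frac12$ on the harmonics that are even in $x_i$. So every limit along even $k$ vanishes on $(-\infty,\frac12)$. The claim follows from Proposition \ref{red}.

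\section{Applications}
\subsection{Convex billiards}
We prove Corollary \ref{convex}. A great circle that meets $\Omega$ crosses $\partial\Omega$ exactly twice. Its two reflections carry the previous and the next chord of the billiard trajectory. So each nonperiodic trajectory gives a path in the graph, and \eqref{J} becomes the stated Jacobi matrix. Points where $\sigma=0$ only delete edges. Theorem \ref{thm2} now applies.

For the last statement we use a standard argument, see \cite{SV}. The billiard map is a real analytic diffeomorphism of the connected open unit ball bundle of $\partial\Omega$. If its $n$-th iterate fixed a set of positive measure, it would be the identity. But a trajectory that starts at a sufficiently small angle to $\partial\Omega$ has $n$ consecutive chords that are short and nearly parallel, and these cannot close up. \qed

\medskip
For example, let $\partial\Omega\subset S^2$ be a circle of radius $\theta<\pi/2$, and let $\sigma$ be constant. Then $w_n$ is constant along each trajectory, and $\N$ is the law of
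\[
\frac{2\sigma\sin\theta\,\cos^2\varphi}{\pi\sqrt{\sin^2\theta-\xi^2}}\ \1_{|\xi|<\sin\theta},
\]
with $\xi$ uniform on $[-1,1]$ and $\varphi$ uniform on $[0,\pi]$. Weinstein's formula would replace $\cos^2\varphi$ by its mean $\frac12$.

\subsection{Polyhedral surfaces}
\begin{cor}
For almost every choice of unit vectors $\nu_1,\dots,\nu_p\in\mathbb R^{d+1}$, the conclusion of Theorem \ref{thm2} holds for all admissible $\mu$ with $\Gamma\subset\nu_1^\perp\cup\dots\cup\nu_p^\perp$.
\end{cor}

\begin{proof}
At almost every vertex there is at most one edge for each $\nu_i^\perp$, and it is given by the reflection of $\mathbb R^{d+1}$ in $\nu_i^\perp$. So a cycle through $\ell$ gives a nonempty reduced word $u$ in these reflections with $u\ell=\ell$. If $u\ne\pm1$, its fixed points form a proper analytic subset of $\G$, which is null.

It remains to show that, for a given word, the algebraic condition $u=\pm1$ does not hold identically in the normals. If it did, it would hold for complex normals, and in particular for reflections of the Minkowski space $\mathbb R^{2,1}$. But the reflections in $p$ geodesics that bound disjoint hyperbolic half-planes generate a free product of $p$ groups of order two, and this group does not contain $-1$.
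\end{proof}

\subsection{Concentration of the clusters}
\begin{cor}
Let $\mu$ be admissible and $c\in\mathbb R$. Then $\N_k\to\delta_c$ weakly if and only if $\Hm(\Gamma)=0$ and $V-c$ is odd. In particular, if $F\subset S^d$ is a Borel set with $\Hm(F)<\infty$ and $\mu=\Hm|_F$, then $\N_k\to\delta_0$ if and only if $F$ is purely unrectifiable.
\end{cor}

\begin{proof}
If $\N_k\to\delta_c$, then $A=c$, and so $g=c$ by \eqref{cond}. Theorem \ref{thm1}(ii) gives $\Hm(\Gamma)=0$. Thus $XV=c$, and $V-c$ is odd by the injectivity of the X-ray transform on even functions. The converse follows from Theorem \ref{thm1}(i). Finally, $\Hm|_F$ is admissible because sets of capacity zero are $\Hm$-null, and no cancellation occurs in the normalization of $\Gamma$ because the measure is positive.
\end{proof}

\end{document}
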